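\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[numbers]{natbib}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cnt}{\mathrm{content}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Alg}{\mathcal{A}}

\title{The probability hierarchies of language learning in the limit,\\ and their applications to teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

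\begin{document}
\maketitle

\begin{abstract}
For computable functions, Pitt determined how the power of learning in the limit depends on the required probability of success. For computably enumerable languages presented by positive data, Jain and Sharma found the first two thresholds, $2/3$ and $5/8$, and the continuation has remained open. We determine the whole hierarchy: the thresholds are the numbers $(3k-1)/(5k-2)$, $k\geq 1$, together with every real in $(0,3/5]$. We also determine the hierarchy for behaviorally correct learning of languages, where the thresholds are the reals in $(0,1/2]$, and we show that in this model inclusions between team learning classes correspond exactly to homomorphisms between Kneser graphs. Our simulations take the weighted votes with which Barmpalias, Fang and Stephan derandomize learners of probability measures, and extend them to situations without a majority.
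\end{abstract}

\section{Introduction}\label{sec:intro}
This article is about the price of reliability in Gold's model of language learning \citep{Gold}. Informally, the question is the following.
\begin{equation}\label{eq:problem}
\parbox{12cm}{Suppose that a randomized algorithm learns a class of languages from positive examples with probability $p$. For which $q>p$ must there be an algorithm that learns the class with probability $q$?}
\end{equation}
If the objects to be learned are computable functions, the answer is due to Pitt \citep{Pitt}: amplification is always possible precisely when $p$ and $q$ lie in a common interval $(1/(k+1),1/k]$. On that interval, probabilistic learners have the power of the teams of Smith \citep{Smith}, in which one of $k$ deterministic learners has to succeed. See also \citep{PittSmith}. For learners that may issue only one conjecture, a model first studied probabilistically by Freivalds \citep{Freivalds}, the thresholds are much more intricate. If the conjectures must be total programs, they form a decreasing well-ordered set of type $\varepsilon_0$ \citep{AmbPFIN}.

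For languages, which were Gold's original concern, Problem \eqref{eq:problem} was studied by Jain and Sharma \citep{JS96}. They showed that the first two thresholds are $2/3$ and $5/8$. The survey of Ambainis \citep[Sections 8 and 9]{AmbSurvey} singles out this hierarchy as a main open case of probabilistic inductive inference and asks for the thresholds below $5/8$. To our knowledge, even the third one has not been identified since. We find all of them.

A \emph{language} is a computably enumerable (c.e.) subset of $\Nat$, and $(W_e)$ is a standard numbering of the languages. A \emph{text} for $L$ is an infinite sequence over $\Nat\cup\{\#\}$ in which the numbers that occur are exactly the members of $L$. A \emph{learner} is a computable map from finite sequences to indices.

\begin{defi}[EX and BC learning of languages]
A learner \emph{EX-succeeds} on a text $T$ for $L$ if its outputs on the prefixes of $T$ converge to an index of $L$. It \emph{BC-succeeds} on $T$ if all but finitely many of these outputs are indices of $L$.\footnote{These criteria are often written TxtEx and TxtBc. We drop the prefix, since all our learners read texts.}
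\end{defi}

\begin{defi}[Probabilistic learning]
Let $0<p\leq 1$. A class $\CC$ of languages belongs to $\pr{p}\EX$ if some coin-tossing learner EX-succeeds with probability at least $p$ on each text for each language in $\CC$. We define $\pr{p}\BC$ in the same way.
\end{defi}

\begin{defi}[Team learning]
Let $1\leq m\leq n$. A class $\CC$ belongs to $[m,n]\EX$ if there are $n$ learners such that, for each $L\in\CC$, at least $m$ of them EX-succeed on all texts for $L$. We define $[m,n]\BC$ in the same way.
\end{defi}

Choosing a team member at random shows that $[m,n]\EX\subseteq\pr{m/n}\EX$, and likewise for BC.

\subsection{Main results}\label{sec:results}
For $k\geq 1$ let
\[
p_k=\frac{3k-1}{5k-2},\qquad\text{so that}\qquad (p_k)=\Big(\frac23,\ \frac58,\ \frac8{13},\ \frac{11}{18},\ \dots\Big)\quad\text{decreases to}\quad \frac35 .
\]

\begin{thm}[The EX hierarchy]\label{thm:ex}
Let $0<p<q\leq 1$. Then $\pr{p}\EX=\pr{q}\EX$ if and only if the interval $[p,q)$ is disjoint from
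\[
(0,3/5]\ \cup\ \{p_k\mid k\geq 1\}.
\]
Moreover, if $p_{k+1}<p\leq p_k$ then $\pr{p}\EX=[3k-1,5k-2]\EX$.
\end{thm}

Thus the hierarchy is discrete above $3/5$, while from $3/5$ downwards every change in the success probability changes the learning power. The separations come from the following result about teams.

\begin{thm}[Teams that cannot be amplified]\label{thm:rigid}
If $5m\leq 3n+1$, then there is a class in $[m,n]\EX$ which is not in $\pr{q}\EX$ for any $q>m/n$.
\end{thm}

For functions, EX and BC learning have the same thresholds. For languages they do not.

\begin{thm}[The BC hierarchy]\label{thm:bc}
Let $0<p<q\leq 1$. Then $\pr{p}\BC=\pr{q}\BC$ if and only if $p>1/2$.
\end{thm}

In the BC case we can also compare any two types of team. The vertices of the \emph{Kneser graph} $\KG(n,m)$ are the $m$-element subsets of $\{1,\dots,n\}$, and two vertices are adjacent when they are disjoint. We allow $n<2m$, in which case there are no edges.

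\begin{thm}[The equivalence theorem for BC teams]\label{thm:kneser}
We have $[m,n]\BC\subseteq[m',n']\BC$ if and only if there is a graph homomorphism from $\KG(n,m)$ to $\KG(n',m')$.
\end{thm}

The four theorems are proved in Section \ref{sec:proofs}.

\subsection{Applications of the main results}\label{sec:introapp}
We state three consequences here and prove them in Section \ref{sec:app}. The first contrasts with the learning of functions in the limit, where there are countably many probabilistic classes and each of them is a team class.

\begin{coro}\label{cor:ex}
There are continuum many distinct classes $\pr{p}\EX$. If $p<3/5$ is irrational, then $\pr{p}\EX$ differs from every $[m,n]\EX$. For rational $p,q$ it is decidable whether $\pr{p}\EX=\pr{q}\EX$.
\end{coro}

Theorem \ref{thm:kneser} lets us import results from topological combinatorics. In this way we see that for BC learning of languages, Pitt's simulation of probabilistic learners fails even if teams of arbitrary size are allowed.

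\begin{coro}\label{cor:lovasz}
If $n\geq 2m$, then $[m,n]\BC\subseteq[1,k]\BC$ if and only if $k\geq n-2m+2$. If $p<1/2$, then $\pr{p}\BC$ is not contained in any $[m',n']\BC$.
\end{coro}

\begin{coro}[Doubling a team]\label{cor:double}
We have $[m,n]\BC=[2m,2n]\BC$ if and only if $m/n\geq 1/2$.
\end{coro}

\subsection{Voting arguments in earlier work}\label{sec:earlier}
Our starting point is the method by which Barmpalias, Fang and Stephan \citep[Sections 3.2 and 3.3]{BFS} turn a learner of probability measures into a learner of their parameters. Each conjecture is weighted by the measure of the random inputs that produce it. The conjectures are then regarded as c.e.\ sets, and a finite weighted set of them is merged into one index, which is correct whenever the correct conjectures hold a majority. Majority arguments of this kind go back to \citep{dLMSS} and, in learning theory, to \citep{Freivalds,Pitt}.

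In \citep{BFS} the learner succeeds almost surely, so a majority is always available, and Problem \eqref{eq:problem} does not arise. Here we ask what can still be computed from a weighted set when the correct conjectures are a minority. The answer given in Lemma \ref{lem:amalgam} is the source of the numbers $p_k$. In the BC case the majorities are replaced by intersecting families of voters. Our diagonalizations show that these two extensions of the method cannot be improved.

Several other ingredients have known ancestors. The locks of Section \ref{sec:locks} are a measure-theoretic form of the locking and stabilizing sequences of \citep{BlumBlum,Fulk}. The token game in Section \ref{sec:amalgam} is in the spirit of the games of Solovay \citep{Solovay} and Vereshchagin \citep{Ver} for probabilistic enumeration, and of Felsner's on-line chain partitions \citep{Felsner}. Diagonalization with self-describing languages is the standard method for separating teams, as in \citep{JS96}.

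The part of Theorem \ref{thm:ex} that concerns the thresholds $2/3$ and $5/8$ is due to Jain and Sharma \citep{JS96}. They also separate various particular teams, and prove that $\pr{1/2}\EX$ differs from each $[m,2m]\EX$. The collapse above $1/2$ in Theorem \ref{thm:bc} is the classical majority argument, and the separations at the points $1/k$ are inherited from function learning. Related questions in other models are treated in \citep{JS95} (vacillatory learning), \citep{Meyer} (monotonicity constraints) and \citep{CPT} (identification with lists).

\section{Background}\label{sec:background}
We fix a convenient model of probabilistic learners and collect the tools that are used more than once.

\subsection{Strings, events and probabilistic learners}
A \emph{string} is a finite sequence over $\Nat\cup\{\#\}$. We write $\preceq$ for the prefix relation, $\ast$ for concatenation, and $\cnt(\sigma)$ for the set of numbers in $\sigma$. A \emph{$U$-string} is a string whose content is included in $U$. The finite part of $W_e$ enumerated in $t$ steps is $W_{e,t}$.

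We take the random source to be a uniformly distributed point $X\in[0,1)$, and we write $\lambda$ for Lebesgue measure. An \emph{event} is a finite union of intervals $[a,b)$ with rational endpoints. An event can be effectively trimmed to a subevent of any smaller rational measure.

A \emph{probabilistic learner} $M$ computes from each string $\sigma$ a partition of $[0,1)$ into finitely many events, and an index for each part. The index of the part containing $X$ is $M^X(\sigma)$. This is equivalent to the coin-tossing model. A coin-tossing machine can be run for $|\sigma|$ steps with the binary digits of $X$ as its coins, after which we output its latest conjecture. Conversely, with probability 1 finitely many digits determine the part that contains $X$.

\subsection{Locks}\label{sec:locks}
Fix a probabilistic learner $M$. For $\rho\preceq\sigma$, let $\St(\rho,\sigma)$ be the event that $M^X$ is constant on the strings between $\rho$ and $\sigma$, inclusive.

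\begin{defi}[Locks]
Let $\delta>0$ be rational, $U\subseteq\Nat$, $\sigma$ a string and $C$ an event. A \emph{refutation} of $(\sigma,C)$ is a $U$-string $\tau$ with $\lambda(C\setminus\St(\sigma,\sigma\ast\tau))>\delta$. If there is none, $(\sigma,C)$ is a \emph{$\delta$-lock over $U$}.
\end{defi}

By continuity of the measure, a $\delta$-lock $(\sigma,C)$ over $U$ has the following property.
\begin{equation}\label{eq:lock}
\parbox{12.5cm}{On any text that continues $\sigma$ with entries from $U\cup\{\#\}$, all $X\in C$ outside a set of measure at most $\delta$ keep the conjecture $M^X(\sigma)$ forever.}
\end{equation}

The \emph{lock search} has as parameters $U$, $\delta$, a string $\sigma_0$, an event $\Omega$ and a rational $s$ with $0<s\leq\lambda(\Omega)$. It maintains strings $\rho\preceq\sigma$, both initially $\sigma_0$. Its current \emph{candidate} is $(\sigma,C)$, where $C$ is a subevent of $\Omega\cap\St(\rho,\sigma)$ of measure $s$. When a refutation $\tau$ of the candidate is found, $\sigma$ is replaced by $\sigma\ast\tau\ast\upsilon$, where $\upsilon$ is a $U$-string that we may choose freely. If this makes $\lambda(\Omega\cap\St(\rho,\sigma))<s$, then $\rho$ is reset to the new $\sigma$.

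\begin{lem}\label{lem:search}
Suppose that infinitely many candidates are refuted, and let $T$ be the union of the strings $\sigma$. Then the set of $X\in\Omega$ for which $M^X$ converges on $T$ has measure at most $s$.
\end{lem}
\begin{proof}
Each refutation lowers $\lambda(\Omega\cap\St(\rho,\sigma))$ by more than $\delta$, so $\rho$ takes infinitely many values $\rho_0\prec\rho_1\prec\cdots$. Each event $\Omega\cap\St(\rho_j,\rho_{j+1})$ has measure less than $s$. If $X\in\Omega$ and $M^X$ converges on $T$, then $X$ lies in all but finitely many of these events. Fatou's lemma gives the claim.
\end{proof}

A \emph{$\delta$-lock for $L$} is a $\delta$-lock $(\sigma,C)$ over $L$ in which $\sigma$ is an $L$-string. Its \emph{size} is $\lambda(C)$.

\begin{lem}\label{lem:exist}
Let $\sigma_0$ be an $L$-string and let $s\in(0,1)$ be rational. If $M$ converges with probability greater than $s$ on every text for $L$ that extends $\sigma_0$, then there is a $\delta$-lock for $L$ of size $s$.
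\end{lem}
\begin{proof}
Run the search with $U=L$ and $\Omega=[0,1)$, using the strings $\upsilon$ to list $L$. If every candidate were refuted, the resulting text for $L$ would contradict Lemma \ref{lem:search}.
\end{proof}

\subsection{Weighted sets, Kneser graphs and self-reference}\label{sec:tools}
A \emph{weighted set} is a finite set of indices, called \emph{voters}, with positive rational weights that sum to 1. The \emph{weight of a language} $L$ is the total weight of the voters $e$ with $W_e=L$. The majority lemma of \citep[Section 3.3]{BFS} takes the following form for languages.

\begin{lem}[Majority]\label{lem:majority}
From a weighted set one can compute an index which is an index of $L$ whenever $L$ has weight greater than $1/2$.
\end{lem}
\begin{proof}
Enumerate $x$ once voters of total weight greater than $1/2$ have enumerated it.
\end{proof}

We use two facts about Kneser graphs, both for $n\geq 2m$. By Erd\H{o}s, Ko and Rado \citep{EKR}, a family of pairwise intersecting $m$-element subsets of $\{1,\dots,n\}$ has at most $\frac mn\binom nm$ members. By Lov\'asz \citep{Lovasz}, the chromatic number of $\KG(n,m)$ is $n-2m+2$.

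When a team size $n$ is fixed, we call $1,\dots,n$ \emph{slots}. We fix computable functions $\pi_1,\dots,\pi_n$ such that each tuple in $\Nat^n$ equals $(\pi_1(x),\dots,\pi_n(x))$ for infinitely many $x$. In the \emph{standard team}, member $i$ outputs $\pi_i(x)$, where $x$ is the largest number seen so far (and outputs 0 before any number is seen).

By the operator recursion theorem \citep{Case}, an effective construction may use an infinite computable list of distinct indices, known in advance, and decide what is enumerated into the corresponding c.e.\ sets. We call these indices \emph{agents}. A number is \emph{fresh} if it exceeds all numbers used in the construction so far.

\section{Proofs of Theorems \ref{thm:ex}--\ref{thm:kneser}}\label{sec:proofs}
Section \ref{sec:amalgam} extends Lemma \ref{lem:majority} to minorities, and Section \ref{sec:exsim} derives the simulations in Theorem \ref{thm:ex}. The matching separations are in Section \ref{sec:exdiag}. Sections \ref{sec:bcsim} and \ref{sec:bcdiag} treat BC learning and do not depend on the preceding three.

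\subsection{Merging conjectures without a majority}\label{sec:amalgam}

\begin{lem}[Minority]\label{lem:amalgam}
Let $k\geq1$ and let $\alpha$ be a rational with $\frac{k+1}{3k+2}<\alpha\leq\frac12$. From a weighted set one can compute a list of $3k-1$ indices such that, for every language $L$,
\begin{enumerate}[\hspace{0.5cm}(a)]
\item if $L$ has weight at least $\alpha$, then at least $k$ entries of the list are indices of $L$;
\item if $L$ has weight greater than $1-\alpha$, then all entries are indices of $L$.
\end{enumerate}
\end{lem}

\textbf{Proof idea.}
Whenever voters of weight at least $\alpha$ appear to agree, we make $k$ of our sets copy their common part. Enumerations cannot be undone, so we may only use sets whose earlier contents have already spread to these voters. The following game shows that there are always enough such sets.

Let $I$ be a finite set with nonnegative weights of total less than $3k+2$. Subsets $B_0,B_1,\dots$ of $I$, each of weight at least $k+1$, are presented one at a time. Let $\sqsubset$ be the transitive closure of the relation `$t<t'$ and $B_t\cap B_{t'}\neq\emptyset$'. There are $3k-1$ \emph{tokens}, initially unplaced. When $B_b$ is presented, we must move $k$ tokens to the \emph{place} $b$. A token may be moved only if it is unplaced or its current place $t$ satisfies $t\sqsubset b$.

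\begin{lem}\label{lem:tokens}
There is a strategy that can always make the required moves. It is computable from the weights, if these are rational.
\end{lem}
\begin{proof}
Incomparable places carry disjoint sets. Since $3(k+1)>3k+2$,
\begin{equation}\label{eq:width}
\text{there are no three pairwise incomparable places.}
\end{equation}
For a set $D$ of placed tokens, let $R(D)$ be the union of the sets $B_t$ presented so far for which $t$ is equal to or $\sqsubset$-above the place of a token in $D$. Let $v(D)$ be the weight of $R(D)$, and let $\mu(D)$ be the number of minimal elements among the places of the tokens in $D$. We maintain the invariant
\begin{equation}\label{eq:inv}
|D|+\mu(D)\leq v(D)\qquad\text{for every set $D$ of placed tokens.}
\end{equation}
The arrival of $B_b$ does not decrease any $v(D)$. We move the tokens one by one. Suppose that $j<k$ tokens have been moved to $b$ and that \eqref{eq:inv} holds. It suffices to show that some further move preserves \eqref{eq:inv}, since such a move can then be found by exhaustive search.

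Let $O$ be the set of placed tokens that are not at $b$, and let $N\subseteq O$ consist of those whose place is $\sqsubset b$. Consider $D\subseteq O$. If $D\cap N=\emptyset$ then $R(D)\cap B_b=\emptyset$. In that case, adding between 1 and $k$ tokens at $b$ to $D$ raises the left side of \eqref{eq:inv} by at most $k+1$ and the right side by at least $k+1$. If $D$ meets $N$ then $B_b\subseteq R(D)$, and adding tokens at $b$ changes neither $v$ nor $\mu$. Hence
\begin{equation}\label{eq:inv2}
|D|+j+\mu(D)\leq v(D)\qquad\text{for every $D\subseteq O$ that meets $N$.}
\end{equation}
Call $D\subseteq O$ \emph{critical} if it meets $N$ and $|D|+j+1+\mu(D)>v(D)$. By the above, moving a token to $b$ preserves \eqref{eq:inv} provided that the token belongs to every critical set.

Suppose first that there are no critical sets. As $R(O\setminus N)$ avoids $B_b$, we have $v(O\setminus N)<2k+1$, so $|O\setminus N|\leq 2k-1$ by \eqref{eq:inv}. Together with the tokens at $b$, this accounts for at most $3k-2$ tokens. Any remaining token is unplaced or in $N$, and we move it.

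Now suppose that critical sets exist. Every critical set $D$ is \emph{upward closed}: it contains each token of $O$ whose place is equal to or above the place of a token in $D$. Otherwise we could add such a token without changing $v$ or $\mu$, contradicting \eqref{eq:inv2}. By \eqref{eq:width}, there are at most two maximal elements among the places of the tokens in $N$, and each critical set contains all tokens at one of them.

Assume, for a contradiction, that no token of $N$ belongs to all critical sets. Then there are two such maximal places $t_1,t_2$ and critical sets $D_1,D_2$ such that $D_i$ contains all tokens at $t_i$ and none at $t_{3-i}$. Put $E=D_1\cap D_2$. By upward closure $E\cap N=\emptyset$, so $R(E)$ and $B_b$ are disjoint subsets of $R(D_1)\cap R(D_2)$. We claim that
\begin{equation}\label{eq:mu}
\mu(D_1\cup D_2)=2\qquad\text{and}\qquad \mu(D_1)+\mu(D_2)\leq\mu(E)+2.
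\end{equation}
If $D_1\cup D_2$ had a single minimal place, then a set $D_i$ with a token at that place would contain the tokens at both $t_1$ and $t_2$. With \eqref{eq:width}, this proves the equality. For the inequality, note that no minimal place of $D_1$ is equal to or below $t_2$, and at most one is incomparable with $t_2$, by \eqref{eq:width}. Each of the others is strictly above $t_2$, so it is a minimal place of $E$ and is not a minimal place of $D_2$. The same holds with the subscripts exchanged, and \eqref{eq:mu} follows.

Using \eqref{eq:inv}, \eqref{eq:inv2}, \eqref{eq:mu} and $k+1\geq j+2$, we obtain
\begin{align*}
v(D_1)+v(D_2)&\geq v(D_1\cup D_2)+v(E)+(k+1)\\
&\geq\big(|D_1\cup D_2|+j+2\big)+\big(|E|+\mu(E)\big)+(j+2)\\
&\geq\big(|D_1|+j+1+\mu(D_1)\big)+\big(|D_2|+j+1+\mu(D_2)\big).
\end{align*}
This is impossible, since both $D_1$ and $D_2$ are critical.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amalgam}]
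A \emph{coalition} is a set of voters of weight at least $\alpha$. We examine the coalitions cyclically, one at each stage. Suppose that $B$ is examined at stage $t$, and let $F=\bigcap_{e\in B}W_{e,t}$. Then $B$ \emph{holds a meeting} with \emph{label} $F$ if
\begin{enumerate}[\hspace{0.5cm}(i)]
\item the sets $W_{e,t}$, $e\in B$, agree below the number of previous meetings of $B$; and
\item $F$ includes the label of each earlier meeting that involved a member of $B$.
\end{enumerate}
After multiplying the weights by $(k+1)/\alpha$, we can apply Lemma \ref{lem:tokens} to the sequence of meetings. Each token defines a c.e.\ set, consisting of the labels of the meetings that it visits, together with all numbers that are enumerated by voters of total (unscaled) weight greater than $1-\alpha$. Our list consists of indices of these sets. By (ii), the labels visited by a token form an increasing chain.

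For (a), let $B_L$ be the coalition of all voters for $L$. By (i), a coalition whose members do not all enumerate the same set holds only finitely many meetings. Some coalition $B\subseteq B_L$ holds infinitely many. Otherwise only finitely many meetings would involve a member of $B_L$. Their labels are finite subsets of $L$, so $B_L$ would satisfy (i) and (ii) at all large stages, a contradiction.

The labels of the meetings of $B$ form an increasing chain with union $L$, and some $k$ tokens each visit infinitely many of these meetings. For each of these tokens, the union of all visited labels is therefore $L$. The additional numbers also lie in $L$, because a set of voters of weight greater than $1-\alpha$ meets $B_L$. This proves (a).

For (b), every coalition contains a voter for $L$, so all labels are subsets of $L$. As $1-\alpha\geq\alpha$, the additional numbers are exactly the members of $L$.
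\end{proof}

\subsection{From probabilistic learners to teams: the EX case}\label{sec:exsim}

\begin{prop}\label{prop:exsim}
If $k\geq 1$ and $p>p_{k+1}$, then $\pr{p}\EX\subseteq[3k-1,5k-2]\EX$. If $p>2/3$, then $\pr{p}\EX\subseteq[1,1]\EX$.
\end{prop}

\textbf{Proof idea.}
A lock gives a weighted set that no longer changes. One part of the team looks for a small lock, which always exists, and applies the minority lemma. The other part looks for a lock so large that the correct conjectures have a majority. If there is no large lock, then the given learner diverges with substantial probability on some text. This leaves little room for wrong conjectures in the small lock, and so the entire first part succeeds.

\textbf{Construction of the team.}
Let $M$ witness $\CC\in\pr{p}\EX$, where $p>p_{k+1}$. Choose rationals $s,\delta,u$ with
\[
p_{k+1}<s<\min\{p,2/3\},\qquad 0<\delta\leq p-s,\qquad 2-2s<u<3s-1.
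\]
The choice of $u$ is possible because $s>3/5$. The number $\alpha=(2s-1)/s$ satisfies the hypothesis of Lemma \ref{lem:amalgam}. A pair $(\sigma,C)$ with $\lambda(C)>0$ determines a weighted set, in which $e$ has weight $\lambda(\{X\in C\mid M^X(\sigma)=e\})/\lambda(C)$.

Fix an effective list of the pairs $(\sigma,C)$ with $\lambda(C)=s$. On input $\tau$, consider the first $|\tau|$ pairs. Select the first of them for which $\cnt(\sigma)\subseteq\cnt(\tau)$ and no $\cnt(\tau)$-string of length at most $|\tau|$ is a refutation. The first $3k-1$ members of the team output the entries of the list that Lemma \ref{lem:amalgam} computes from the selected pair, or 0 if no pair is selected. The other $2k-1$ members make the same kind of selection among the pairs with $\lambda(C)=u$, and all output the index given by Lemma \ref{lem:majority}.

\textbf{Properties of the team.}
Let $L\in\CC$. If there is a $\delta$-lock for $L$ of the relevant size, then on every text for $L$ the selection converges to the first such lock. We use the following estimate.
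\begin{equation}\label{eq:overlap}
\parbox{12.5cm}{Let $(\sigma,C)$ be a $\delta$-lock for $L$ of size $c$. If $M$ converges with probability at most $v$ on some text for $L$ extending $\sigma$, then $L$ has weight at least $(s+c-v)/c$ in the associated weighted set.}
\end{equation}
Indeed, on this text the successful $X$ have measure at least $p$, and the $X\in C$ that keep their conjecture have measure at least $c-\delta$. Both sets are included in the set where $M^X$ converges. Their intersection therefore has measure at least $p+c-\delta-v\geq s+c-v$, and on it $M^X(\sigma)$ is an index of $L$.

By Lemma \ref{lem:exist} there is a $\delta$-lock for $L$ of size $s$. Let $(\sigma,C)$ be the first one. By \eqref{eq:overlap} with $v=1$, it gives $L$ weight at least $\alpha$. Hence $k$ of the first $3k-1$ members succeed on all texts for $L$.

If there is also a $\delta$-lock for $L$ of size $u$, then the first one gives $L$ weight at least $(s+u-1)/u>1/2$. So the last $2k-1$ members succeed as well, which makes $3k-1$ in total. If there is none, Lemma \ref{lem:exist} gives a text for $L$ extending $\sigma$ on which $M$ converges with probability at most $u$. Then $(\sigma,C)$ gives $L$ weight at least $(2s-u)/s>(1-s)/s=1-\alpha$, and all of the first $3k-1$ members succeed.

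Finally, if $p>2/3$, take rationals $s\in(2/3,p)$ and $\delta\in(0,p-s]$. A $\delta$-lock for $L$ of size $s$ exists and gives $L$ weight at least $(2s-1)/s>1/2$, so a single learner using Lemma \ref{lem:majority} suffices. This proves Proposition \ref{prop:exsim}.

\subsection{From teams to probabilistic learners: the EX case}\label{sec:exdiag}
We prove Theorem \ref{thm:rigid}. Let $\EE$ consist of the nonempty languages $L$ for which at least $m$ slots $i$ have the following property: either $L$ is finite and $\pi_i(\max L)$ is an index of $L$, or $L$ is infinite and $\pi_i(x)$ is one and the same index of $L$ for all but finitely many $x\in L$. The standard team witnesses $\EE\in[m,n]\EX$.

Fix a probabilistic learner $M$. In this subsection we use the measure $\nu=n\lambda$ in place of $\lambda$, also for the parameters $s$ and $\delta$ of locks and of the lock search.

\textbf{Proof idea.}
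We assign agents to $m$ slots and keep the other slots in reserve. The learner has to commit measure $m$ to stable conjectures, or it fails on a language that these agents enumerate together. We then sacrifice some of our agents in a way that spoils at least the same measure of stable conjectures, and we replace the lost agents from the reserve. When the reserve is small enough, a last game spoils more conjectures than the learner can afford.

\begin{defi}[Positions]
A \emph{position} $P$ consists of
\begin{itemize}
\item a string $\sigma_P$ and a finite set $F$ disjoint from its content;
\item an assignment $g$ of distinct agents to some of the slots;
\item a set $A$ of $m$ assigned slots whose agents have so far enumerated only numbers from $\sigma_P$;
\item an event $\Omega$ with $\nu(\Omega)=m+r$, where the \emph{reserve} $r$ is the number of unassigned slots.
\end{itemize}
Let $U_P$ be the set of $x\notin F$ such that $\pi_i(x)=g(i)$ for all assigned slots $i$. A \emph{$P$-text} is a text that continues $\sigma_P$ with entries from $U_P\cup\{\#\}$. An \emph{$\varepsilon$-defeat for $P$} is a $P$-text for a language in $\EE$ on which the $X\in\Omega$ such that $M^X$ EX-succeeds have $\nu$-measure at most $m+\varepsilon$.
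\end{defi}

We identify assigned slots with their agents. A \emph{$P$-process} is an effective process that enumerates only numbers from $\cnt(\sigma_P)\cup U_P$, and only into agents in $A$ or agents that were unused when it started.

\begin{prop}\label{prop:defeat}
Given a position $P$ with $3r\geq 2m-1$ and a rational $\varepsilon>0$, one can effectively specify a $P$-process with the following property. If the process is never stopped, and nothing else acts on its agents, then an $\varepsilon$-defeat for $P$ exists.
\end{prop}

The proof is by induction on $r$. Put $\delta=\varepsilon/2$. We first describe two devices.

\textbf{Running a routine under a lock.}
Run the lock search with $U=U_P$, $\sigma_0=\sigma_P$, the event $\Omega$ and $s=m$. On each candidate $(\sigma,C)$ start a given routine, which obeys the restrictions on $P$-processes, and look for a refutation in parallel. If one is found, stop the routine and everything that it has started. Let $\upsilon$ list the numbers enumerated by the agents in $A$ that do not occur in $\sigma$, followed by a fresh member of $U_P$. Then let all agents in $A$ enumerate the content of the new $\sigma$.

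Thus, whenever the routine starts, the agents in $A$ contain only numbers from $\sigma$. If infinitely many candidates are refuted, the union of the strings $\sigma$ is a $P$-text for an infinite language which every agent in $A$ enumerates. This language is in $\EE$, so the text is a $0$-defeat by Lemma \ref{lem:search}. Hence, if the search is never stopped,
\begin{equation}\label{eq:wrapper}
\parbox{12.5cm}{either there is a $0$-defeat for $P$, or the routine is eventually started on a $\delta$-lock $(\sigma,C)$ over $U_P$, with $C\subseteq\Omega$ and $\nu(C)=m$, and is never stopped.}
\end{equation}
Within a routine started on $(\sigma,C)$, we write $D(K)$ for the event consisting of the $X\in C$ such that $W_{M^X(\sigma)}$ has been seen to meet the finite set $K$. This event grows with time and changes finitely often.

\textbf{Offers.}
Suppose that $r\leq m$ and that $B\subseteq A$ has $m-r$ elements. To \emph{make an offer with $B$}, take an unused agent $h$ and a fresh $x\in U_P$ such that $\pi_i(x)=h$ for all unassigned slots $i$. Call $x$ the \emph{mark} of the offer. Let $L$ consist of $\cnt(\sigma)$, the numbers enumerated so far by the agents in $B$, and $x$. Let $h$ and all agents in $B$ enumerate $L$. Since $x=\max L$, we have $L\in\EE$ provided that these agents enumerate nothing more. Also, $\sigma$ extends to a $P$-text for $L$. An offer does not change the assignment $g$.

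\textbf{The case $r\leq m$.}
Put $a=m-r$, so that $3a\leq m+1$. We describe a routine to be run under a lock. After each offer, with language $L$, the routine waits for a stage $t$ at which the event
\[
\{X\in C\mid W_{M^X(\sigma),t}=L\}
\]
has measure at least $a+\delta$. We then say that this event \emph{accepts} the offer.

Suppose that $(\sigma,C)$ is a lock and some offer is never accepted. Then its language $L$ is in $\EE$. As $L$ is finite and $M^X(\sigma)$ takes finitely many values, the $X\in C$ with $W_{M^X(\sigma)}=L$ have measure less than $a+\delta$. By \eqref{eq:lock}, on a $P$-text for $L$ extending $\sigma$ the successful $X\in\Omega$ have measure at most
\[
(a+\delta)+\delta+\nu(\Omega\setminus C)=m+\varepsilon .
\]
So by \eqref{eq:wrapper} it suffices to ensure that some offer is never accepted.

For a finite set $K$ of marks, let $Y(K)$ be the set of agents in $A$ that have enumerated a member of $K$. The \emph{excess} of $K$ is $\nu(D(K))-|Y(K)|$. The routine maintains a set $K$ of marks, initially empty, with nonnegative excess and with $|Y(K)|\leq m-a$. It repeats the following round, in which $y$ denotes the value of $|Y(K)|$ at the start.

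\begin{enumerate}[\hspace{0.5cm}(1)]
\item Make an offer with a set $G\subseteq A\setminus Y(K)$ of size $a$, and let $x$ be its mark. Wait until an event $E_1$ accepts it, and let $D_0$ be the value of $D(K)$ at that stage. The offered language avoids $K$, so $E_1\cap D_0=\emptyset$. Therefore $m\geq y+a+\delta$, and so $y<m-a$.

\item If $y+a\leq m-a$, add $x$ to $K$ and end the round. The excess has grown by at least $\delta$.

\item Otherwise $0<m-a-y<a$. Make an offer with a set consisting of $m-a-y$ agents from $G$ and $y+2a-m$ agents from $Y(K)$. Both numbers are positive, and the second is at most $y$ because $m\geq 3a-1\geq 2a$. Wait until an event $E_2$ accepts the offer. If $K$ now has nonnegative excess, keep it. Otherwise replace $K$ by $\{x\}$.
\end{enumerate}

Consider the moment of acceptance in step (3). The offered language contains $x$ and meets $K$, so $E_2\subseteq D(K)\cap D(\{x\})$. As $D_0$ and $E_1$ are disjoint,
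\[
\nu(D(K))+\nu(D(\{x\}))\geq\nu(D_0\cup E_2)+\nu(E_1\cup E_2)\geq\nu(D_0)+2a+2\delta .
\]
At the same moment
\[
|Y(K)|=m-a\qquad\text{and}\qquad |Y(\{x\})|=y+3a-m\leq y+1\leq m-a ,
\]
and these two sizes add up to $y+2a$. So the sum of the excesses of $K$ and $\{x\}$ is at least $2\delta$ more than the excess at the start of the round. If $K$ is replaced, the excess has therefore grown by at least $2\delta$. If $K$ is kept, the next round begins with $y=m-a$, and the inequality in step (1) shows that its first offer is never accepted. Since the excess cannot exceed $m$, some offer is never accepted in any case.

\textbf{The case $r>m$.}
Again we describe a routine, started on a candidate $(\sigma,C)$. A \emph{proposal of size $y$}, where $1\leq y\leq\lceil m/2\rceil$, is a tuple $(Y,D,K,\eta)$ such that
\begin{itemize}
\item $Y\subseteq A$ has $y$ elements and $D\subseteq C$ is an event with $\nu(D)=y$;
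\item $\eta$ is a $U_P$-string;
\item $K$ is a finite set, no member of which occurs in $\sigma\ast\eta$ or has been enumerated by an agent in $A\setminus Y$.
\end{itemize}
The proposal is \emph{sound} if, for each $X\in D$, the set $W_{M^X(\sigma)}$ meets $K$ or omits a number that occurs in $\eta$.

A proposal determines a position $P'$ as follows. Extend $g$ by assigning unused agents to a set $Z$ of $y$ unassigned slots. Put
\[
A'=(A\setminus Y)\cup Z,\qquad F'=F\cup K,\qquad \Omega'=\Omega\setminus D .
\]
Let $\sigma_{P'}$ be $\sigma\ast\eta$ followed by the numbers enumerated by the agents in $A\setminus Y$ that do not occur in $\sigma$. The reserve of $P'$ is $r-y$. Every $P'$-text is a $P$-text that extends $\sigma\ast\eta$ and avoids $K$. Hence \eqref{eq:lock} gives:
\begin{equation}\label{eq:transfer}
\parbox{12.5cm}{if $(\sigma,C)$ is a $\delta$-lock over $U_P$ and the proposal is sound, then every $\delta$-defeat for $P'$ is an $\varepsilon$-defeat for $P$.}
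\end{equation}

\begin{lem}\label{lem:trial}
From a proposal one can effectively specify a $P'$-process, its \emph{trial}, which either never returns or halts and returns a sound proposal of smaller size. If $(\sigma,C)$ is a $\delta$-lock over $U_P$, the proposal is sound, and the trial neither returns nor is stopped, then an $\varepsilon$-defeat for $P$ exists.
\end{lem}
\begin{proof}
If $3(r-y)\geq 2m-1$, the trial is the process that the induction hypothesis provides for $P'$ and $\delta$. It never returns, and \eqref{eq:transfer} applies.

Otherwise put $a=m-(r-y)$. Then $3a>m+1$, and $a<y$ because $r>m$. As $y\leq(m+1)/2$, it follows that $y<2a\leq m$. The trial runs the following routine under a lock for $P'$, with the same $\delta$. On a candidate $(\sigma',C')$, choose disjoint sets $B_1,B_2\subseteq A'$ of size $a$ whose union includes $Z$. Make an offer with each of them, relative to $P'$ and $\sigma'$, with marks $x_1,x_2$ and languages $L_1,L_2$. Then wait until
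\begin{equation}\label{eq:wait}
\nu\big(\{X\in C\mid W_{M^X(\sigma)}\text{ has been seen to meet }\{x_1,x_2\}\}\big)\geq 2a-y .
\end{equation}
Note that this condition refers to the outer candidate $(\sigma,C)$. When it holds, the whole trial halts and returns
\[
\big((B_1\cup B_2)\setminus Z,\ D^{\ast},\ \{x_1,x_2\},\ \text{empty string}\big),
\]
where $D^{\ast}$ is the event in \eqref{eq:wait} trimmed to measure $2a-y$. This is a sound proposal, and its size $2a-y$ satisfies $1\leq 2a-y<y$.

Now assume the hypotheses of the last sentence of the lemma. By \eqref{eq:wrapper} for $P'$ and by \eqref{eq:transfer}, we may suppose that the routine waits forever on a $\delta$-lock $(\sigma',C')$ over $U_{P'}$. Then $L_1$ and $L_2$ are distinct members of $\EE$. Let $T_i$ be a $P'$-text for $L_i$ extending $\sigma'$, and suppose that neither text is an $\varepsilon$-defeat for $P$.

Take the $X\in\Omega$ that succeed on $T_i$. Remove those in $C$ that change their conjecture after $\sigma$ along $T_i$, and those in $C'$ that change it after $\sigma'$. The remaining set $S_i$ has measure at least $m+\varepsilon-2\delta=m$. Since $L_1\neq L_2$, the set $S_1\cap S_2$ avoids both $C$ and $C'$. So it is included in $\Omega'\setminus C'$, which has measure $r-y$. As $\nu(\Omega\setminus C)=r$, we get
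\[
\nu\big((S_1\cup S_2)\cap C\big)\geq 2m-(r-y)-r=2a-y .
\]
For $X$ in this set, $W_{M^X(\sigma)}$ is $L_1$ or $L_2$. So \eqref{eq:wait} eventually holds, which is a contradiction.
\end{proof}

It remains to supply a first proposal. We approximate one with finitely many changes.

If $m\geq 2$, split $A$ into sets $H_1,H_2$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, and take a fresh $x\in U_P$. As long as $\nu(D(\{x\}))<|H_1|$, propose $(H_2,D,\emptyset,x)$, where $D$ is a subevent of $C\setminus D(\{x\})$ of measure $|H_2|$. Once $\nu(D(\{x\}))\geq|H_1|$, propose $(H_1,D,\{x\},\text{empty string})$, where $D$ is a subevent of $D(\{x\})$ of measure $|H_1|$. The latter is a legitimate proposal, because trials of proposals of the first kind do not act on $H_2$, and trials of the second kind never enumerate $x$.

If $m=1$, take a fresh $x_e\in U_P$ for each value $e$ of $M^X(\sigma)$ on $C$. Propose $(A,C,K,\eta)$, where $K$ consists of the $x_e$ that have appeared in $W_e$, and $\eta$ lists the others.

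The routine runs the trial of the current proposal. Whenever $D(\{x\})$ changes (or $K$ changes, if $m=1$), it stops that trial and starts the trial of the updated proposal. If no trial returns, the final proposal is sound and its trial is left running. If some trial returns, the routine abandons the approximation. It runs the trial of the returned proposal, then the trial of the proposal returned by that one, and so on. These proposals are sound and their sizes decrease. So in both cases the routine ends up in the trial of a sound proposal which never returns. By \eqref{eq:wrapper} and Lemma \ref{lem:trial}, an $\varepsilon$-defeat for $P$ exists. This completes the proof of Proposition \ref{prop:defeat}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $q>m/n$ and choose a rational $\varepsilon>0$ with $(m+\varepsilon)/n<q$. Let $P$ be the position with $\sigma_P$ and $F$ empty, $\Omega=[0,1)$, and unused agents assigned to the slots in $A=\{1,\dots,m\}$. Its reserve $r=n-m$ satisfies $3r\geq 2m-1$. Run the process of Proposition \ref{prop:defeat}. This gives a text for a language in $\EE$ on which $M$ succeeds with probability less than $q$. Since $M$ was arbitrary, $\EE\notin\pr{q}\EX$.
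\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
If $p_{k+1}<p\leq p_k$, then Proposition \ref{prop:exsim} gives
\[
\pr{p}\EX\subseteq[3k-1,5k-2]\EX\subseteq\pr{p_k}\EX\subseteq\pr{p}\EX .
\]
It also gives $\pr{p}\EX=[1,1]\EX$ for $p>2/3$. If $[p,q)$ avoids the set in the theorem, then $p$ and $q$ lie together in $(2/3,1]$ or in some $(p_{k+1},p_k]$, so the two classes agree.

Otherwise $[p,q)$ contains some $p_k=(3k-1)/(5k-2)$ or a rational number at most $3/5$. In either case it contains a fraction $m/n$ with $5m\leq 3n+1$. The class given by Theorem \ref{thm:rigid} then belongs to $\pr{p}\EX$ and not to $\pr{q}\EX$.
\end{proof}

\subsection{From homomorphisms to simulations: the BC case}\label{sec:bcsim}
We prove the `if' directions of Theorems \ref{thm:bc} and \ref{thm:kneser}.

Suppose that $M$ BC-succeeds with probability greater than $1/2$ on a text $T$ for $L$. On every sufficiently long prefix $\sigma$ of $T$, the $X$ for which $M^X(\sigma)$ is an index of $L$ have measure greater than $1/2$. Applying Lemma \ref{lem:majority} at each $\sigma$, we get $\pr{p}\BC=[1,1]\BC$ for all $p>1/2$.

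The only property of majorities needed here is that any two of them intersect. Let $\varphi$ be a homomorphism from $\KG(n,m)$ to $\KG(n',m')$, and let $M_1,\dots,M_n$ be a team. For $1\leq j\leq n'$, let $M'_j(\sigma)$ be an index of
\[
\bigcup_{B\,:\,j\in\varphi(B)}\ \bigcap_{i\in B}W_{M_i(\sigma)} .
\]
Suppose that $A$ is a set of $m$ slots such that $M_i(\sigma)$ is an index of $L$ for all $i\in A$, and let $j\in\varphi(A)$. The term with $B=A$ equals $L$. Any other $B$ in the union meets $A$, because $\varphi(B)$ meets $\varphi(A)$, so its term is a subset of $L$. Hence $M'_j(\sigma)$ is an index of $L$. Therefore the $m'$ members in $\varphi(A)$ succeed wherever the members in $A$ do, and $[m,n]\BC\subseteq[m',n']\BC$.

\subsection{From simulations to homomorphisms: the BC case}\label{sec:bcdiag}
Fix $m\leq n$. In this subsection a \emph{coalition} is a set of $m$ slots. Let $\BB$ consist of the infinite languages $L$ for which there is a coalition $A$ such that $W_{\pi_i(x)}=L$ for all $i\in A$ and all but finitely many $x\in L$. The standard team witnesses $\BB\in[m,n]\BC$.

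We treat teams and probabilistic learners together. Let $\Alg$ be either the algebra of all events, or the finite algebra generated by a partition of $[0,1)$ into $n'$ equal intervals. A team of size $n'$ is a probabilistic learner for which all maps $X\mapsto M^X(\sigma)$ are measurable in the latter algebra.

\begin{prop}\label{prop:bcdiag}
Let $\theta\in[0,1)$ and $\varepsilon\in(0,1)$ be rationals such that
\begin{equation}\label{eq:hyp}
\parbox{12.5cm}{whenever each coalition $B$ is given an event $C_B\in\Alg$ with $\lambda(C_B)>\theta$, there are disjoint coalitions $B,B'$ with $\lambda(C_B\cap C_{B'})\geq\varepsilon$.}
\end{equation}
Then for each $\Alg$-measurable probabilistic learner $M$ there is a text for a language in $\BB$ on which $M$ BC-succeeds with probability at most $\theta+\varepsilon$.
\end{prop}

\textbf{Proof idea.}
Each coalition $B$ tries to make the learner err on a language for which $B$ is correct, and keeps a record $C_B$ of the random inputs that have recently escaped. By \eqref{eq:hyp}, two disjoint coalitions $B,B'$ are pursuing a common set of inputs. We give a fresh number $z$ to $B'$ alone. Conjectures that never enumerate $z$ are wrong for $B'$. If many conjectures do enumerate $z$, we retract the text to the point before $z$, and they are wrong for $B$. A priority order ensures that the retractions leave a limit text.

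\textbf{Construction.}
Using the recursion theorem, fix an infinite computable set of numbers $x$ for which the indices $\pi_i(x)$ are pairwise distinct agents, and write $V_{x,i}=W_{\pi_i(x)}$. All fresh numbers are taken from this set. Order the coalitions linearly by priority.

We maintain a string $\sigma$, initially empty. Each coalition $B$ has a \emph{threshold} $h_B$, initially 0, and an event $C_B\in\Alg$ with $\lambda(C_B)>\theta$, initially $[0,1)$. There is also a finite set of pending \emph{tests} $(B,B',\tau,z,E)$, in which $B$ and $B'$ are disjoint and $B$ has the higher priority. Such a test is \emph{owned} by $B'$. It is \emph{triggered} at stage $t$ if the event
\[
E[t]=\{X\in E\mid z\in W_{M^X(\tau),t}\}
\]
has measure at least $\varepsilon\lambda(E)$. At stage $t$ exactly one coalition acts.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If some pending test is triggered, choose such a test $(B,B',\tau,z,E)$ with $B$ of the highest possible priority. Let $B$ act with stem $\tau$ and event $E[t]$.
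\item Otherwise use \eqref{eq:hyp} to find disjoint $B,B'$, with $B$ of higher priority, such that $E=C_B\cap C_{B'}$ has measure at least $\varepsilon$. Take a fresh $z$ and create the test $(B,B',\sigma,z,E)$, recording the current value of $\sigma$. Let $B'$ act with stem $\sigma\ast z$ and event $E$.
\end{enumerate}
A coalition $G$ \emph{acts with stem $\rho$ and event $H$} as follows.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item Take a fresh number. Let $S$ be the least set that contains this number and $\cnt(\rho)$, and that includes the current content of $V_{x,i}$ whenever $x\in S$, $x\geq h_G$ and $i\in G$. This set is finite. Redefine $\sigma$ as $\rho$ followed by a list of $S$.
\item Enumerate $S$ into $V_{x,i}$ for all $x\in S$ with $x\geq h_G$ and all $i\in G$.
\item Remove $H$ from $C_G$. If now $\lambda(C_G)\leq\theta$, reset $C_G$ to $[0,1)$. This ends a \emph{round} of $G$.
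\item For each coalition of lower priority than $G$, cancel the tests that it owns and raise its threshold above all numbers used so far.
\end{enumerate}

\textbf{Properties of the construction.}
Let $A$ be the coalition of highest priority among those that act infinitely often. Fix a stage at which $A$ acts and after which no coalition of higher priority acts. We call the later stages at which $A$ acts \emph{$A$-stages}.

Let $t$ be an $A$-stage. A test used in clause (a) after stage $t$ is owned by a coalition of lower priority than $A$. By step (4), it was created after stage $t$. Hence
\begin{equation}\label{eq:stems}
\parbox{12.5cm}{each stem used after an $A$-stage $t$ is the value of $\sigma$ at the end of an earlier stage $\geq t$, possibly followed by a fresh number.}
\end{equation}
So the value of $\sigma$ at the end of an $A$-stage is a prefix of all its later values. Let $T$ be the union of these prefixes and let $L$ be its content, which is infinite.

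\begin{lem}\label{lem:inclass}
$L\in\BB$.
\end{lem}
\begin{proof}
The threshold $h_A$ is constant on the $A$-stages. Let $x\in L$, $x\geq h_A$ and $i\in A$. At every sufficiently late $A$-stage we have $x\in S$, so at the end of that stage $V_{x,i}=S=\cnt(\sigma)$. Hence $V_{x,i}=L$.
\end{proof}

\begin{lem}\label{lem:errors}
Suppose that $A$ acts with event $H$ at an $A$-stage $t$. There is a prefix $\tau$ of $T$, extending the value of $\sigma$ after the previous action of $A$, such that $W_{M^X(\tau)}\neq L$ for all $X\in H$ outside a set of measure at most $\varepsilon\lambda(H)$.
\end{lem}
\begin{proof}
Suppose first that $A$ acts by clause (b), with the new test $(B,A,\tau,z,H)$. Then $\tau\ast z$ is a prefix of $T$, so $z\in L$. The test is never cancelled. It is never triggered either, since a coalition of higher priority than $A$ would then act. So the $X\in H$ with $z\in W_{M^X(\tau)}$ have measure at most $\varepsilon\lambda(H)$, as required.

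Now suppose that $A$ acts by clause (a), on a test $(A,B',\tau,z,E)$ created at stage $u$. Since the test was not cancelled, no coalition of higher priority than $B'$ acted during the stages in $[u,t)$. In particular, $u$ is later than the previous action of $A$. The string $\tau$ is a prefix of $T$, and $z\in W_{M^X(\tau)}$ for all $X\in H$. So it suffices to show that $L$ avoids the set $J$ of numbers introduced during $[u,t)$, which contains $z$.

Call a pair $(x,i)$ \emph{protected} if either $x$ was introduced before stage $u$ and $i\in A$, or $x$ is introduced at a stage $\geq t$. At the start of stage $t$, the set $V_{x,i}$ avoids $J$ for every protected pair. For pairs of the second kind it is still empty. For pairs of the first kind it did not change during $[u,t)$, because $B'$ is disjoint from $A$, and the coalitions of lower priority than $B'$ had thresholds above $x$.

We show by induction on the stages $\geq t$ that the set $S$ of step (1) avoids $J$, and that all protected sets $V_{x,i}$ continue to avoid $J$. The stem avoids $J$. At stage $t$ this is because $\tau$ dates from before stage $u$, and afterwards it follows from \eqref{eq:stems} and the induction hypothesis. If $A$ acts, then for $x\notin J$ the closure in step (1) consults only protected pairs $(x,i)$. If a coalition of lower priority acts, then its threshold exceeds all numbers used up to stage $t$, so again only protected pairs are consulted. Thus $S$ avoids $J$. Since step (2) enumerates only members of $S$, the induction is complete, and $L\cap J=\emptyset$.
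\end{proof}

Each event with which $A$ acts at an $A$-stage has measure at least $\varepsilon^2$ and is included in the current $C_A$. For clause (a), the inclusion holds because $A$ has not acted since the test was created. Hence $A$ completes infinitely many rounds.

In each sufficiently late round, the removed events are disjoint and have total measure at least $1-\theta$. By Lemma \ref{lem:errors}, there is a set of $X$ of measure at least $1-\theta-\varepsilon$, each of which gives a wrong conjecture on a prefix of $T$ that extends the value of $\sigma$ at the end of the preceding round. The $X$ that belong to infinitely many of these sets have measure at least $1-\theta-\varepsilon$, and they do not BC-succeed on $T$. With Lemma \ref{lem:inclass}, this proves Proposition \ref{prop:bcdiag}.

\begin{proof}[Proof of Theorem \ref{thm:kneser}]
Only the `only if' direction remains. Suppose that there is no homomorphism from $\KG(n,m)$ to $\KG(n',m')$. Let $\Alg$ be the finite algebra with $n'$ atoms, $\theta=(m'-1)/n'$ and $\varepsilon=1/(2n')$. An event in $\Alg$ of measure greater than $\theta$ contains at least $m'$ atoms. If \eqref{eq:hyp} failed for some events $C_B$, then disjoint coalitions would have disjoint events, and choosing $m'$ atoms in each $C_B$ would give a homomorphism. So \eqref{eq:hyp} holds. As $\theta+\varepsilon<m'/n'$, Proposition \ref{prop:bcdiag} shows that $\BB\notin[m',n']\BC$.
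\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Again only the `only if' direction remains. Let $p\leq 1/2$ and $q>p$. Choose $m,n$ with $n\geq 2m$ and a rational $\theta$ such that $p\leq m/n<\theta<q$. Suppose that each coalition $B$ is given an event $C_B$ of measure greater than $\theta$. Let $f(X)$ be the proportion of coalitions $B$ with $X\in C_B$, and let $Q$ be the union of the events $C_B\cap C_{B'}$ over all disjoint $B,B'$.

The mean of $f$ is greater than $\theta$. Outside $Q$ we have $f\leq m/n$, by the Erd\H{o}s--Ko--Rado theorem. Hence $\lambda(Q)>\theta-m/n$, and \eqref{eq:hyp} holds for the algebra of all events whenever $\varepsilon\leq(\theta-m/n)/\binom nm^2$. Taking also $\varepsilon<q-\theta$, we get $\BB\notin\pr{q}\BC$ from Proposition \ref{prop:bcdiag}. On the other hand $\BB\in[m,n]\BC\subseteq\pr{p}\BC$.
\end{proof}

\section{Applications}\label{sec:app}
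We now prove the corollaries stated in Section \ref{sec:introapp}.

\subsection{Probabilistic classes that are not team classes}
The first and last claims of Corollary \ref{cor:ex} can be read off from Theorem \ref{thm:ex}. For the remaining one, suppose that $p<3/5$ is irrational and $\pr{p}\EX=[m,n]\EX$. Then $\pr{p}\EX\subseteq\pr{m/n}\EX$, so $m/n\leq p$ by Theorem \ref{thm:ex}. Since $p$ is irrational, $m/n<p<3/5$. Theorem \ref{thm:rigid} now gives a class in $[m,n]\EX$ that is not in $\pr{p}\EX$, a contradiction.

\subsection{Applying Theorem \ref{thm:kneser} to colorings of Kneser graphs}
The graph $\KG(k,1)$ is the complete graph on $k$ vertices, so homomorphisms into it are proper colorings with $k$ colors. The first claim of Corollary \ref{cor:lovasz} therefore follows from Theorem \ref{thm:kneser} and Lov\'asz's theorem.

For the second claim, let $p<1/2$ and $m'\leq n'$. Choose $m$ so large that $m/(2m+n')\geq p$. Then $[m,2m+n']\BC$ is contained in $\pr{p}\BC$. By the first claim it is not contained in $[1,n']\BC$, which includes $[m',n']\BC$.

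Finally we prove Corollary \ref{cor:double}. If $n<2m$, then neither $\KG(n,m)$ nor $\KG(2n,2m)$ has an edge. If $n=2m$, then both are perfect matchings. In these two cases there are homomorphisms in both directions. If $n>2m$, the chromatic number $2(n-2m)+2$ of $\KG(2n,2m)$ exceeds that of $\KG(n,m)$. So there is no homomorphism from the former to the latter, and $[2m,2n]\BC\not\subseteq[m,n]\BC$.

\section{Conclusion and open questions}
We have answered Problem \eqref{eq:problem} for EX and BC learning of languages from positive data. In both models, every available amplification is obtained from a weighted vote on the conjectures of the given learner. For EX learning, convergence lets us hold the vote on a fixed weighted set, and there a minority of weight above $1/3$ can still be exploited. This accounts for the discrete part of the hierarchy and for its limit $3/5$. For BC learning the conjectures may keep changing, and no simulation between teams does better than voting by intersecting families.

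We have not determined all inclusions between EX teams. The results of \citep{JS96} at ratio $1/2$ show that they differ from the inclusions in Theorem \ref{thm:kneser}.

\textbf{Open problem.}
Is the relation $[m,n]\EX\subseteq[m',n']\EX$ decidable? For which rationals $p\leq 3/5$ is $\pr{p}\EX$ a team class?

Corollary \ref{cor:lovasz} also leaves out one value: we have not decided whether $\pr{1/2}\BC$ is contained in a team class.

\begin{thebibliography}{99}

\bibitem{AmbSurvey}
A.~Ambainis. Probabilistic inductive inference: a survey. \emph{Theoret. Comput. Sci.}, 264:155--167, 2001. Section numbers refer to arXiv:cs/9902026.

\bibitem{AmbPFIN}
A.~Ambainis. Probabilistic and team PFIN-type learning: general properties. \emph{J. Comput. System Sci.}, 74:457--489, 2008.

\bibitem{BFS}
G.~Barmpalias, N.~Fang, and F.~Stephan. Equivalences between learning of data and probability distributions, and their applications. \emph{Inform. and Comput.}, 262:123--140, 2018.

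\bibitem{BlumBlum}
L.~Blum and M.~Blum. Toward a mathematical theory of inductive inference. \emph{Inform. and Control}, 28:125--155, 1975.

\bibitem{Case}
J.~Case. Periodicity in generations of automata. \emph{Math. Systems Theory}, 8:15--32, 1974.

\bibitem{CPT}
M.~Charikar, C.~Pabbaraju, and A.~Tewari. A characterization of list language identification in the limit. arXiv:2511.04103, 2025.

\bibitem{dLMSS}
K.~de Leeuw, E.~F. Moore, C.~E. Shannon, and N.~Shapiro. Computability by probabilistic machines. In \emph{Automata Studies}, pages 183--212. Princeton University Press, 1956.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko, and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford (2)}, 12:313--320, 1961.

\bibitem{Felsner}
S.~Felsner. On-line chain partitions of orders. \emph{Theoret. Comput. Sci.}, 175:283--292, 1997.

\bibitem{Freivalds}
R.~Freivalds. Finite identification of general recursive functions by probabilistic strategies. In \emph{Fundamentals of Computation Theory}, pages 138--145. Akademie-Verlag, 1979.

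\bibitem{Fulk}
M.~Fulk. Prudence and other conditions on formal language learning. \emph{Inform. and Comput.}, 85:1--11, 1990.

\bibitem{Gold}
E.~M. Gold. Language identification in the limit. \emph{Inform. and Control}, 10:447--474, 1967.

\bibitem{JS95}
S.~Jain and A.~Sharma. On aggregating teams of learning machines. \emph{Theoret. Comput. Sci.}, 137:85--108, 1995.

\bibitem{JS96}
S.~Jain and A.~Sharma. Computational limits on team identification of languages. \emph{Inform. and Comput.}, 130:19--60, 1996.

\bibitem{Lovasz}
L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{Meyer}
L.~Meyer. Probabilistic language learning under monotonicity constraints. \emph{Theoret. Comput. Sci.}, 185:81--128, 1997.

\bibitem{Pitt}
L.~Pitt. Probabilistic inductive inference. \emph{J. ACM}, 36:383--433, 1989.

\bibitem{PittSmith}
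L.~Pitt and C.~H. Smith. Probability and plurality for aggregations of learning machines. \emph{Inform. and Comput.}, 77:77--92, 1988.

\bibitem{Smith}
C.~H. Smith. The power of pluralism for automatic program synthesis. \emph{J. ACM}, 29:1144--1165, 1982.

\bibitem{Solovay}
R.~M. Solovay. On random r.e.\ sets. In \emph{Non-Classical Logics, Model Theory and Computability}, pages 283--307. North-Holland, 1977.

\bibitem{Ver}
N.~K. Vereshchagin. Kolmogorov complexity of enumerating finite sets. \emph{Inform. Process. Lett.}, 103:34--39, 2007.

\end{thebibliography}
\end{document}
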